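\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,top=3cm,bottom=3.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{teo}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal{I}}
\newcommand{\Ib}{\overline{\mathcal{I}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Len}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}

\title{A short existence proof for suspension bridges\\ with convexified cables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crasta, Falocchi and Gazzola described a suspension bridge with slackening hangers by a system
of partial differential inclusions, and proved that it has a solution which is a limit of Galerkin
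approximations. We give a short self-contained proof of this theorem. One integration by parts
shows that the length of a convexified cable is differentiable, with a Lipschitz gradient, and
that the inclusions are equations. One Gronwall estimate then gives the convergence of the whole
Galerkin sequence in the energy space. Uniqueness and conservation of energy come from the same
argument. We also give a brief proof of their formula for the variation of a convexified
functional.\par
\textbf{Keywords:} suspension bridges, convex envelope, Galerkin method.\par
\textbf{AMS Subject Classification (MSC2020)}: 35L76, 74H20, 26A51.
\end{abstract}

\section{Introduction}

The deck of a suspension bridge is attached to two cables by hangers, which can pull but cannot
push. In the \emph{fish-bone} model \cite{BG}, the deck has two degrees of freedom: the vertical
displacement $w$ of its midline and the rotation $\theta$ of its cross sections. If the hangers
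are rigid, each cable follows an edge of the deck, and the resulting equations are well posed
\cite{F,FW}. To allow for slackening, Crasta, Falocchi and Gazzola \cite{CFG}, following
\cite{GS}, replace the profile of each cable by its convex envelope.\par
Convexification is not a differentiable operation. For this reason the motion is described in
\cite{CFG} by differential inclusions, in which the test functions are modified along the straight
parts of the cables. The main existence result \cite[Theorem 4.4]{CFG} states that all data of
finite energy generate an \emph{approximable solution}, that is, a limit of Galerkin
approximations. Its proof rests on a formula for the variation of convexified functionals
\cite[Theorem 2.5]{CFG}, on a nondegeneracy property of the Galerkin profiles, on an $L^1$
contraction property obtained from the Crandall--Tartar lemma through a case analysis
\cite[Proposition 2.7]{CFG}, and on weak compactness. We know of no other proof.\par
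The purpose of this paper is to prove that theorem without any of these ingredients. The energy
depends on a cable only through its length, and a straight segment is a critical point of the
length. Hence \emph{the length is differentiable even where the convexification is not}.
Proposition \ref{p:length} derives this fact, and the other properties that we need, from a single
integration by parts. The bridge then obeys a system of beam equations whose nonlinearity is a
locally Lipschitz gradient from $H^1_0$ to $H^{-1}$. This gives Theorem \ref{t:main}, which
contains \cite[Theorems 4.2 and 4.4]{CFG} and also shows that the weak solution is unique, a
property that was not expected in \cite{CFG}. The variation formula, which is the other main
result of \cite{CFG}, is no longer needed for existence. We give it an independent short proof,
see Theorem \ref{t:var}.\par
Several of our tools are known. The slope of the convex envelope is the $L^2$ projection of the
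original slope onto the nondecreasing functions. This is classical in isotonic regression
\cite{BBBB}; see \cite{NS} and \cite[Proposition 2.1]{S}, where the proof is also an integration
by parts. The cancellation in Proposition \ref{p:length}-(i) appears, for the function $\J^\eta$
only, in the proofs of \cite[Propositions 2.9 and 2.10]{CFG}. Estimating differences of solutions
below the energy norm, and separating low from high modes, are familiar devices for plates; see
the account of Sedenko's method in \cite{CL}, and \cite{F} for rigid hangers. The proof of
Theorem \ref{t:var} is Danskin's argument for differentiating a minimum \cite{D}; related formulas
for the least concave majorant are in \cite{BF,BM}. All that we need from these works is proved
below.\par
Section \ref{s:conv} states the results on convex envelopes. Section \ref{s:energy} recalls the
energy of the bridge, and Section \ref{s:bridge} contains the inclusions and the main theorem.
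The proofs are in Sections \ref{s:proof1} and \ref{s:proof2}, and Section \ref{s:concl} has some
closing comments. A prime denotes differentiation in $x$, a dot denotes differentiation in $t$,
and $\|\cdot\|_p$ is the $L^p$ norm. Results of \cite{CFG} are numbered as in the arXiv version.

\section{Convexification in one dimension}\label{s:conv}

Let $\I=(a,b)$ be a bounded interval. For $f\in C^0(\Ib)$, let $f^{**}$ be the largest convex
function below $f$. Assume now that $f\in C^1(\Ib)$. Let $K^i=[c^i,d^i]$ be the maximal
nondegenerate intervals on which $f^{**}$ is affine (they are at most countably many), and put
\[
K_f:=\{x\in\Ib:\ f(x)=f^{**}(x)\},\qquad S_f:=\Ib\setminus\bigcup_i\,(c^i,d^i).
\]
We shall use the following elementary facts, whose proof is recalled in Section \ref{s:proof1}:
\begin{equation}\label{facts}
f^{**}\in C^1(\Ib),\qquad \{a,b\}\subset S_f\subset K_f .
\end{equation}

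\subsection{The variation of a convexified functional}

As in \cite{CFG}, the profile $f$ determines three modifications of a function $\eta\in C^0(\Ib)$:
\begin{itemize}
\item $\J^\eta$ equals $\eta$ on $K_f$ and interpolates $\eta$ linearly on each component of
$\Ib\setminus K_f$;
\item $\J^\eta_+$ equals $\eta$ outside $\bigcup_iK^i$, while on $K^i$ it is the largest convex
function that does not exceed $\eta$ on $K^i\cap K_f$;
\item $\J^\eta_-:=-\J^{-\eta}_+$.
\end{itemize}
The next statement contains \cite[Proposition 2.1 and Theorem 2.5]{CFG}.

\begin{teo}\label{t:var}
Let $u\in C^1(\Ib)$, $\Lambda\in C^1(\mathbb{R})$ and $\varphi\in C^\infty_c(\I)$. Put
$f:=\Lambda(u)$ and $\eta:=\Lambda'(u)\varphi$. Then
\[
\lim_{s\to0^\pm}\int_\I\frac{[\Lambda(u+s\varphi)]^{**}-[\Lambda(u)]^{**}}{s}\,dx
=\int_\I\J^\eta_\pm\,dx .
\]
If $f>f^{**}$ on every open interval where $f^{**}$ is affine, then $\J^\eta_+=\J^\eta_-=\J^\eta$,
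so that the two-sided limit exists and equals $\int_\I\J^\eta dx$.
\end{teo}

\subsection{The length of a convexified function}

For $f\in C^1(\Ib)$ and $p\in\mathbb{R}$ we write
\[
p_f:=(f^{**})',\qquad \Len(f):=\int_\I\sqrt{1+p_f^2}\,dx,\qquad \chi(p):=\frac{p}{\sqrt{1+p^2}} .
\]
The existence proof uses convexification only through the following statement.

\begin{prop}\label{p:length}
Let $f,F,\eta\in C^1(\Ib)$. Then:
\begin{enumerate}[(i)]
\item each $\J\in\{\J^\eta,\J^\eta_+,\J^\eta_-\}$ is Lipschitz, and
$\displaystyle\int_\I\chi(p_f)\,\J'\,dx=\int_\I\chi(p_f)\,\eta'\,dx$;
\item $\|p_F-p_f\|_2\le\|F'-f'\|_2$;
\item $\displaystyle 0\le\Len(F)-\Len(f)-\int_\I\chi(p_f)\,(F'-f')\,dx\le\|F'-f'\|_2^2$.
\end{enumerate}
\end{prop}

\section{The energy of the bridge}\label{s:energy}

Take $\I=(0,L)$. The deck has half width $\ell$, linear density $M$ and rigidities $EI$, $EJ$,
$GK$. These constants are positive, and $g$ denotes gravity. The cables at rest have profile
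$y\in C^1[0,L]$ (a parabola in \cite{CFG}) and length $L_c:=\int_0^L\sqrt{1+(y')^2}\,dx$. Their
tension at rest and their stiffness are $\tau>0$ and $\kappa>0$, written $H\overline{\xi}$ and
$AE_c/L_c$ in \cite{CFG}. Labelling the two cables by $j\in\{\alpha,\beta\}$, we set
\begin{gather*}
f_\alpha:=w+\ell\sin\theta+y,\qquad f_\beta:=w-\ell\sin\theta+y,\\
\Gamma_j:=\Len(f_j)-L_c,\qquad h_j:=-(\tau+\kappa\Gamma_j)\,\chi(p_{f_j}).
\end{gather*}
The potential of the cables and of gravity is
\[
\Phi(w,\theta):=\sum_{j}\Big(\tau\Gamma_j+\frac{\kappa}{2}\Gamma_j^2\Big)-Mg\int_0^Lw\,dx,
\]
and the total energy is
\[
\En:=\frac12\int_0^L\Big(M\dot w^2+\frac{M\ell^2}{3}\dot\theta^2
+EI(w'')^2+EJ(\theta'')^2+GK(\theta')^2\Big)dx+\Phi(w,\theta).
\]
We denote by $(\cdot,\cdot)_2$ the scalar product of $L^2(0,L)$, and by $H^*$ the dual of
$H^2\cap H^1_0(0,L)$, with duality $\langle\cdot,\cdot\rangle_*$. Both $w$ and $\theta$ are sought in
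\[
X_T:=C^0\big([0,T];H^2\cap H^1_0\big)\cap C^1\big([0,T];L^2\big)\cap C^2\big([0,T];H^*\big).
\]
For $T=\infty$, we read $[0,T]$ as $[0,\infty)$, and convergence in $X_\infty$ means convergence
in $X_T$ for every finite $T$.

\section{The inclusions and their approximable solutions}\label{s:bridge}

Let $\J^\eta_j$ and $\J^\eta_{j\pm}$ be the modifications of $\eta$ determined by $f_j$. A
\emph{weak solution} is a pair $(w,\theta)\in X_T^2$ such that, for all $t>0$ and all
$\varphi,\psi\in H^2\cap H^1_0$,
\begin{equation}\label{incl}
\left\{
\begin{aligned}
M\langle\ddot w,\varphi\rangle_*+EI(w'',\varphi'')_2-(Mg,\varphi)_2
&\in\big(h_\alpha,(\J^{\varphi}_{\alpha\pm})'\big)_2+\big(h_\beta,(\J^{\varphi}_{\beta\pm})'\big)_2,\\
\frac{M\ell}{3}\langle\ddot\theta,\psi\rangle_*+\frac{EJ}{\ell}(\theta'',\psi'')_2
+\frac{GK}{\ell}(\theta',\psi')_2
&\in\big(h_\alpha,(\J^{\psi\cos\theta}_{\alpha\pm})'\big)_2
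-\big(h_\beta,(\J^{\psi\cos\theta}_{\beta\pm})'\big)_2 .
\end{aligned}\right.
\end{equation}
Each term containing $\pm$ stands for the closed interval between its two values. The function
$\J^{\psi\cos\theta}_{j\pm}$ is called $\mathcal{G}^{\theta,\psi}_{j\pm}$ in \cite{CFG}. The initial
conditions are
\begin{equation}\label{ic}
(w,\theta)(0)=u^0\in(H^2\cap H^1_0)^2,\qquad(\dot w,\dot\theta)(0)=u^1\in(L^2)^2 .
\end{equation}
Let $e_k(x):=\sqrt{2/L}\,\sin(k\pi x/L)$ and $E_n:=\operatorname{span}\{e_1,\dots,e_n\}$.

\begin{definition}
An \textbf{approximate solution} of order $n$ is a pair $(w_n,\theta_n)\in C^2([0,T];E_n^2)$ that
satisfies \eqref{incl} for all $\varphi,\psi\in E_n$, with $\J_j$ in place of $\J_{j\pm}$ and with
equalities in place of inclusions, and whose initial data are the $L^2$ projections of $u^0,u^1$
onto $E_n^2$. An \textbf{approximable solution} is an element of $X_T^2$ which is the limit of a
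subsequence of approximate solutions.
\end{definition}

The topology of this limit is left unspecified in \cite[Definition 4.3]{CFG}. We obtain
convergence in $X_T^2$ itself.

\begin{teo}\label{t:main}
Let $0<T\le\infty$ and let $u^0,u^1$ be as in \eqref{ic}. For every $n\ge1$ there is exactly one
approximate solution of order $n$. The whole sequence of approximate solutions converges in
$X_T^2$ to a weak solution of \eqref{incl}--\eqref{ic}; in particular, an approximable solution
exists. It is the only weak solution of \eqref{incl}--\eqref{ic}, and its energy $\En$ is constant.
\end{teo}

\begin{remark}
Neither the shape of $y$ nor the sign of $g$ plays a role. Changing the signs of $w,\theta,y,g$
therefore gives the same theorem for concave envelopes, so both orientations of the vertical axis
are covered.
\end{remark}

\section{Proofs of the statements on convex envelopes}\label{s:proof1}

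\begin{proof}[Proof of \eqref{facts}]
With $\lambda:=\|f'\|_\infty$, the affine functions $f(a)-\lambda(x-a)$ and $f(b)-\lambda(b-x)$
lie below $f$. Hence $a,b\in K_f$, and the convex function $f^{**}$ is $\lambda$-Lipschitz. If
$f^{**}(x)<f(x)$, the chord of $f^{**}$ over a small interval around $x$ stays below $f$, so by
maximality $f^{**}$ is affine there. Thus $S_f\subset K_f$. At an interior point of $K_f$ the
convex function $f^{**}$ is touched from above by $f$, so it is differentiable. Being convex,
Lipschitz and differentiable on $\I$, it belongs to $C^1(\Ib)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:length}]
Let $\sigma:\mathbb{R}\to\mathbb{R}$ be continuous and nondecreasing. The Stieltjes measure
$d[\sigma(p_f)]$ is nonnegative and vanishes on each $(c^i,d^i)$, so it is concentrated on $S_f$.
Therefore, for every Lipschitz function $v$ with $v(a)=v(b)=0$,
\begin{equation}\label{parts}
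\int_\I\sigma(p_f)\,v'\,dx=-\int_{S_f}v\,d[\sigma(p_f)] .
\end{equation}

(i) Let $\lambda:=\|\eta'\|_\infty$. The functions $\eta(c^i)-\lambda(x-c^i)$ and
$\eta(d^i)-\lambda(d^i-x)$ lie below $\eta$ on $K^i$, and $c^i,d^i\in S_f\subset K_f$. Hence
$\J^\eta_+$ equals $\eta$ at $c^i$ and $d^i$ and, being convex, it is $\lambda$-Lipschitz on $K^i$.
So $\J^\eta_+$ agrees with $\eta$ on the closed set $S_f$ and is $\lambda$-Lipschitz on the closure
of each complementary interval. It follows that it is Lipschitz on $\Ib$. The same holds for
$\J^\eta_-$, and for $\J^\eta$ with the larger set $K_f$ in place of $S_f$. Now apply \eqref{parts}
with $\sigma=\chi$ and $v=\J-\eta$.

(ii) The function $v=(F^{**}-F)-(f^{**}-f)$ vanishes at $a$ and $b$, and $v=F^{**}-F\le0$ on
$S_f$. Thus \eqref{parts} gives
\begin{equation}\label{key}
\int_\I\sigma(p_f)\,(p_F-p_f)\,dx\ge\int_\I\sigma(p_f)\,(F'-f')\,dx .
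\end{equation}
Take $\sigma(p)=p$ and add the same inequality with $f$ and $F$ exchanged. We get
$\|p_F-p_f\|_2^2\le\int_\I(p_F-p_f)(F'-f')\,dx$, which implies (ii).

(iii) Since $\chi$ is the derivative of the convex function $\sqrt{1+p^2}$, \eqref{key} yields
\[
\Len(F)-\Len(f)\ge\int_\I\chi(p_f)\,(p_F-p_f)\,dx\ge\int_\I\chi(p_f)\,(F'-f')\,dx .
\]
Exchanging $f$ and $F$ gives $\Len(F)-\Len(f)\le\int_\I\chi(p_F)(F'-f')\,dx$. The two bounds
differ by at most $\|F'-f'\|_2^2$, by (ii) and because $\chi$ is $1$-Lipschitz.
\end{proof}

The next proof is not used in Section \ref{s:proof2}.

\begin{proof}[Proof of Theorem \ref{t:var}]
Convexification preserves order and commutes with adding constants, so it is $1$-Lipschitz in the
uniform norm. Since $\Lambda(u+s\varphi)=f+s\eta+o(s)$ uniformly, we may replace the integrand by
$q_s:=[(f+s\eta)^{**}-f^{**}]/s$, and $|q_s|\le\|\eta\|_\infty$. By dominated convergence, and
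changing $\eta$ into $-\eta$ for $s<0$, it is enough to show that $q_s(x)\to\J^\eta_+(x)$ as
$s\to0^+$, for each $x\in\I$.

For a compact set $B\subset\Ib$, let $\M_x(B)$ be the weak* compact set of probability measures
on $B$ with barycenter $x$. For $F\in C^0(B)$, the function
$x\mapsto\min_{\mu\in\M_x(B)}\int F\,d\mu$ is convex on the convex hull of $B$ and does not exceed
$F$ on $B$. By Jensen's inequality it is the largest such function. In particular,
$F^{**}(x)=\min_{\mu\in\M_x(\Ib)}\int F\,d\mu$ for $F\in C^0(\Ib)$.

Fix $x$, let $r\le f$ be the tangent line to $f^{**}$ at $x$, and take $B:=\{f=r\}$. For
$\mu\in\M_x(\Ib)$ we have $\int f\,d\mu-f^{**}(x)=\int(f-r)\,d\mu$, so the minimizers for $f$ are
exactly the elements of $\M_x(B)$. Moreover, $B=K^i\cap K_f$ if $x\in K^i$, and $B=\{x\}$ if $x$
lies in no $K^i$. Hence $\min_{\mu\in\M_x(B)}\int\eta\,d\mu=\J^\eta_+(x)$. If $s>0$ and $\mu_s$ is
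a minimizer for $f+s\eta$, comparing the two minimum problems gives
\[
\int\eta\,d\mu_s\le q_s(x)\le\J^\eta_+(x).
\]
As $s\to0^+$ we have $\int f\,d\mu_s\to f^{**}(x)$, so every cluster point of $\mu_s$ lies in
$\M_x(B)$. Thus $\liminf\int\eta\,d\mu_s\ge\J^\eta_+(x)$, as required.

Under the last assumption of the theorem, $K^i\cap K_f=\{c^i,d^i\}$ for all $i$. Then
$\J^\eta_+$, $\J^\eta_-$ and $\J^\eta$ all equal the chord of $\eta$ on each $K^i$, and they equal
$\eta$ elsewhere.
\end{proof}

\section{Proof of existence and uniqueness}\label{s:proof2}

We first write the system as one equation for $u=(w,\theta)$. Endow $V_0:=(L^2)^2$ with the scalar
product $\langle u,(\varphi,\psi)\rangle:=M(w,\varphi)_2+\frac{M\ell^2}{3}(\theta,\psi)_2$ and its
norm $|\cdot|_0$. With $\nu_k:=k\pi/L$, let $\Omega$ be the diagonal operator that multiplies
$(e_k,0)$ and $(0,e_k)$, respectively, by
\[
\sqrt{\frac{EI\nu_k^4}{M}}\qquad\text{and}\qquad\sqrt{\frac{3(EJ\nu_k^4+GK\nu_k^2)}{M\ell^2}} .
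\]
Let $V_s$ be the associated scale of spaces, with norms $|v|_s:=|\Omega^{s/2}v|_0$. Both
multipliers are comparable to $k^2$. Hence $V_1=(H^1_0)^2$ and $V_2=(H^2\cap H^1_0)^2$ with
equivalent norms, and $V_{-s}$ is dual to $V_s$ through $\langle\cdot,\cdot\rangle$. For the same
reason, the projection $P_n$ onto $E_n^2$ and its complement $Q_n:=1-P_n$ satisfy
\begin{equation}\label{modes}
|P_nv|_{s+1}\le Cn\,|P_nv|_s,\qquad|Q_nv|_s\le\frac Cn\,|Q_nv|_{s+1}.
\end{equation}
For functions of time we put $[v]_s^2:=|v|_s^2+|\dot v|_{s-2}^2$. Then \eqref{modes} also holds
for $[\,\cdot\,]_s$, and $\En=\frac12[u]_2^2+\Phi(u)$.

For $u\in V_2$, define $N(u)\in V_{-1}$ by
\[
\langle N(u),(\varphi,\psi)\rangle:=(Mg,\varphi)_2+\big(h_\alpha,(\varphi+\ell\psi\cos\theta)'\big)_2
+\big(h_\beta,(\varphi-\ell\psi\cos\theta)'\big)_2 .
\]
By Proposition \ref{p:length}-(i), every modified test function in \eqref{incl} and in its Galerkin
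version may be replaced by the unmodified one. In particular, the intervals in \eqref{incl} are
points. After multiplying the second line by $\ell$, the two problems become
\begin{align}
\ddot u+\Omega^2u&=N(u)\quad\text{in }V_{-2},& u(0)&=u^0,&\dot u(0)&=u^1,\label{eq}\\
\ddot u_n+\Omega^2u_n&=P_nN(u_n),& u_n(0)&=P_nu^0,&\dot u_n(0)&=P_nu^1.\label{gal}
\end{align}

\begin{lemma}\label{l:N}
If $|u|_2,|v|_2\le R$, then $|\Phi(u)-\Phi(v)|+|N(u)-N(v)|_{-1}\le C_R|u-v|_1$. Moreover,
$\frac{d}{dt}\Phi(u)=-\langle N(u),\dot u\rangle$ along every $C^1$ curve $u$ in $V_2$.
\end{lemma}

\begin{proof}
Since $H^1(0,L)$ is a Banach algebra, $\sin$ and $\cos$ act on it as $C^1$ maps which are Lipschitz
on bounded sets. Consider the ball $|u|_2\le R$ with the distance $|u-v|_1$. On this ball, $f_j$
and $\cos\theta$ are bounded Lipschitz functions of $u$ with values in $H^1$. By Proposition
\ref{p:length}-(ii), so are $p_{f_j}$ and $\chi(p_{f_j})$ with values in $L^2$, and $\Gamma_j$ with
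values in $\mathbb{R}$. Products of bounded Lipschitz maps are Lipschitz, and
$\|\psi\zeta\|_{H^1}\le C\|\psi\|_{H^1}\|\zeta\|_{H^1}$; this proves the first claim.

Along a $C^1$ curve, $f_j$ is differentiable in $H^1$, with
$\dot f_j=\dot w\pm\ell\dot\theta\cos\theta$. Proposition \ref{p:length}-(iii) gives
$\dot\Gamma_j=(\chi(p_{f_j}),\dot f_j')_2$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\textit{Step 1: the approximate solutions.} By Lemma \ref{l:N}, \eqref{gal} is a locally Lipschitz
system of ODEs, so it has a unique maximal solution. Testing by $\dot u_n$ shows that its energy
$\En_n:=\frac12[u_n]_2^2+\Phi(u_n)$ is constant. Evaluating at $t=0$, we see that $\En_n$ converges
to the energy $\En_0$ of the data \eqref{ic}. Since $\Gamma_j\ge-L_c$, we have
$\Phi(u)\ge-C(1+|u|_0)$. Hence there is $R$, independent of $n$ and $t$, such that
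\begin{equation}\label{bound}
[u_n(t)]_2\le R ,
\end{equation}
and $u_n$ exists for all $t\ge0$. As $u_n$ does not depend on $T$, we may assume from now on that
$T<\infty$.

\smallskip
\textit{Step 2: a comparison estimate.} Let $v\in C^0([0,T];V_1)$ be bounded in $V_2$, and suppose
that $P_nv$ is of class $C^2$ and satisfies
\begin{equation}\label{proj}
\Big(\frac{d^2}{dt^2}+\Omega^2\Big)P_nv=P_nN(v),\qquad\text{with initial data }P_nu^0,\ P_nu^1 .
\end{equation}
Put $z:=P_nv-u_n$, so that $v-u_n=z+Q_nv$. Subtract \eqref{gal} from \eqref{proj} and test by
$\Omega^{-1}\dot z$. Lemma \ref{l:N} and \eqref{modes} give
\[
\frac12\frac{d}{dt}[z]_1^2=\big\langle N(v)-N(u_n),\Omega^{-1}\dot z\big\rangle
\le C\Big(|z|_1+\frac1n|Q_nv|_2\Big)|\dot z|_{-1}\le C[z]_1^2+\frac{C}{n^2}|Q_nv|_2^2 .
\]
The initial data of $z$ vanish. By \eqref{modes} and Gronwall's lemma,
\begin{equation}\label{comp}
\sup_{[0,T]}\,[P_nv-u_n]_2^2\le Cn^2\sup_{[0,T]}\,[P_nv-u_n]_1^2\le C\int_0^T|Q_nv|_2^2\,dt ,
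\end{equation}
where the constants depend on $v$ only through its bound in $V_2$, and do not depend on $n$.

\smallskip
\textit{Step 3: the limit.} For $m\ge n$, the function $v=u_m$ satisfies \eqref{proj}. By
\eqref{comp}, \eqref{modes} and \eqref{bound},
\[
[u_m-u_n]_1\le[P_nu_m-u_n]_1+[Q_nu_m]_1\le\frac Cn\qquad\text{on }[0,T].
\]
So $u_m$ converges in $C^0([0,T];V_1)\cap C^1([0,T];V_{-1})$ to some $u$ with the initial data
\eqref{ic}. Fatou's lemma, applied to the Fourier coefficients, gives $[u(t)]_2\le R$ for every
$t$. By Lemma \ref{l:N}, $\Phi(u_m)\to\Phi(u)$ in $\mathbb{R}$ and $N(u_m)\to N(u)$ in $V_{-1}$,
uniformly in $t$. Letting $m\to\infty$ in \eqref{proj}, we find that $v=u$ satisfies \eqref{proj}
for every $n$.

\smallskip
\textit{Step 4: convergence in $X_T^2$.} Apply \eqref{comp} with $v=u$. By dominated convergence,
$[P_nu-u_n]_2\to0$ uniformly in $t$. Since $[Q_nu(t)]_2\to0$ for each $t$, we get
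$[u_n(t)]_2\to[u(t)]_2$, and therefore
\[
\tfrac12[u(t)]_2^2+\Phi(u(t))=\lim_{n\to\infty}\En_n=\En_0\qquad\forall t\in[0,T].
\]
Thus the energy is conserved, and $t\mapsto[u(t)]_2^2$ is continuous. The continuous functions
$[Q_nu]_2^2=[u]_2^2-[P_nu]_2^2$ decrease to zero, so by Dini's theorem they do so uniformly. Hence
$u_n\to u$ in $C^0([0,T];V_2)\cap C^1([0,T];V_0)$. Finally, $|Q_nN(u_n)|_{-2}\le C/n$ by
\eqref{modes}, so that
\[
\ddot u_n=P_nN(u_n)-\Omega^2u_n\to N(u)-\Omega^2u\qquad\text{in }C^0([0,T];V_{-2}).
\]
This shows that $u\in X_T^2$, that $u_n\to u$ in $X_T^2$, and that $u$ solves \eqref{eq}.

If $v\in X_T^2$ is any solution of \eqref{eq}, it satisfies \eqref{proj} for every $n$. Then
\eqref{comp} gives $P_nv-u_n\to0$, whence $v=u$.
\end{proof}

\section{Conclusions}\label{s:concl}

The one-sided variations of a convex envelope may differ, as Theorem \ref{t:var} shows, but only
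inside its straight parts. There the curvature vanishes, so by \eqref{parts} the difference does
not affect the length. This is why the inclusions of \cite{CFG} reduce to the single equation
\eqref{eq}. The approximable solutions are then all the weak solutions, and the Galerkin
approximations converge to them in the energy norm, uniformly on bounded time intervals.

\end{document}
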